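# Sharp $L^p$ Hardy-Leray inequality for solenoidal fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Hamamoto's formula for the best Hardy-Leray constant of solenoidal fields on $\mathbb R^N$, $N\ge3$, from $L^2$ to $L^p$. In every even dimension, and for an interval of weights, we find the exact constant when $p\le2$ is close to $2$. How close it must be is quantified uniformly in the dimension. The constant is not attained, and the formula giving it fails both in odd dimensions with $p<2$ and for all $p>2$. For every $1<p<\infty$, every dimension and every weight, we determine the gain over the unconstrained constant up to a factor that depends only on $p$ and equals $1$ at $p=2$.

## 1. Introduction

This paper asks how much the constant in the weighted $L^p$ Hardy-Leray inequality increases when the test fields are required to be solenoidal.

### 1.1. Basic notation and definitions

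Let $N\ge3$, $1<p<\infty$ and $\gamma\in\mathbb R$, and put
$$n=N-1,\qquad \lambda=\gamma-1+\frac Np .$$
Vectors and matrices carry the Euclidean norm. A smooth field $u:\mathbb R^N\setminus\{0\}\to\mathbb R^N$ is called *admissible* if $\operatorname{div}u=0$ and both integrals in
$$\int_{\mathbb R^N}|\nabla u|^p|x|^{p\gamma}dx\ \ge\ H\int_{\mathbb R^N}\frac{|u|^p}{|x|^p}|x|^{p\gamma}dx\tag{1.1}$$
are finite. We write $H_{N,\gamma,p}$ for the largest $H$ such that (1.1) holds for all admissible fields. The letters $c,C$ denote positive absolute constants. A constant such as $C_s$ depends only on its subscript, and never on $N$ or $\gamma$.

### 1.2. Preceding results and motivation

Without the constraint, the best constant in (1.1) is $|\lambda|^p$. For $p=2$, Costin and Maz'ya [2] showed that axisymmetric solenoidal fields satisfy a better inequality. Hamamoto removed the symmetry assumption, first for $N=3$ [7] and then in all dimensions [8]. His theorem says that
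$$H_{N,\gamma,2}=\lambda^2+\Gamma,\qquad \Gamma=\min\{n,\Gamma^{\rm pol}\},\qquad \Gamma^{\rm pol}=\frac{2\lambda^2}{(\lambda-n)^2+n},\tag{1.2}$$
and that this constant is not attained. The values $n$ and $\Gamma^{\rm pol}$ come from toroidal and poloidal fields, respectively. One has $\Gamma^{\rm pol}>n$ exactly when
$$-\frac{n}{\sqrt{N+1}+2}<\lambda-n<\frac{n}{\sqrt{N+1}-2},\tag{1.3}$$
with no upper restriction if $N=3$. For $p=2$ this is the interval $I_N$ of [8].

Related sharp results for solenoidal fields, on the Rellich-Leray inequality [9] and on the stability of the uncertainty principle [4], also concern $L^2$. Their proofs rest on orthogonal decompositions, which do not split the integrals in (1.1) when $p\neq2$.

The closest work for $p\ne2$ is that of Das [3] on the planar problem from Maz'ya's list [10]. For $N=2$ and every $1\le p<\infty$, he proves that the best constant is $(\lambda^2+1)^{p/2}$ when $\lambda$ lies outside a bounded interval, and he finds its asymptotics as $\lambda\to0$. We know of no determination of $H_{N,\gamma,p}$ for $N\ge3$ and $p\ne2$. A new difficulty for $N\ge 3$ is that the toroidal profiles $A\sigma$, $\sigma\in\mathbb S^{N-1}$, with $A$ skew-symmetric, are all equally good in $L^2$ but need not have constant length. The $L^p$ problem distinguishes between them.

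### 1.3. Main results

Our remainder term is the deficit in the radial Hardy inequality,
$$\mathcal R[u]=\int_{\mathbb R^N}\Big(|\partial_ru|^p-|\lambda|^p\frac{|u|^p}{|x|^p}\Big)|x|^{p\gamma}dx\ \ge0 .$$

**Theorem 1.1.** *There is an absolute constant $\delta>0$ with the following property. Assume (1.3), put $\beta=1-n/\Gamma^{\rm pol}\in(0,1)$, and let $2-\delta\beta\le p\le2$. Then every admissible field satisfies*
$$\int_{\mathbb R^N}|\nabla u|^p|x|^{p\gamma}dx\ \ge\ (\lambda^2+n)^{p/2}\int_{\mathbb R^N}\frac{|u|^p}{|x|^p}|x|^{p\gamma}dx+\delta\beta\,\mathcal R[u].\tag{1.4}$$
*Moreover:*

1. *If $N$ is even or $p=2$, then*
$$H_{N,\gamma,p}=\Big(\big(\gamma-1+\tfrac Np\big)^2+N-1\Big)^{p/2},$$
*and no nonzero admissible field attains this constant.*
2. *If $N$ is odd and $p<2$, then*
$$\lambda^2+n<H_{N,\gamma,p}^{2/p}\le\lambda^2+n+\frac{2-p}{N+p-3}.$$

*On the other hand, $H_{N,\gamma,p}<(\lambda^2+n)^{p/2}$ for every $p>2$, $N\ge3$ and $\gamma\in\mathbb R$.*

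For example, $\gamma=N-N/p$ gives $\lambda=n$ and $\beta=\frac12$. For this weight the best constant is $(N(N-1))^{p/2}$, for all even $N\ge4$ and all $p\in[2-\delta/2,\,2]$.

The second result covers all parameters and reduces to (1.2) at $p=2$.

**Theorem 1.2.** *For $1<p<\infty$ there is a constant $K_p$, depending only on $p$ and locally bounded in $p$, such that for all $N\ge3$ and $\gamma\in\mathbb R$,*
$$\lambda^2+\frac{\Gamma}{1+K_p|p-2|}\ \le\ H_{N,\gamma,p}^{2/p}\ \le\ \lambda^2+\big(1+K_p|p-2|\big)\Gamma .$$
*In particular, $H_{N,\gamma,p}>|\lambda|^p$ if and only if $\lambda\ne0$.*

**Remark.** The constant $\delta$ is effective but small, and we have not optimized it. For $p\ne2$ and $\lambda\neq0$, we obtain the exact value of $H_{N,\gamma,p}$ only in case 1 of Theorem 1.1. All upper bounds come from fields compactly supported in $\mathbb R^N\setminus\{0\}$, so both theorems also hold for that smaller class.

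### 1.4. An overview of the rest of this paper

Section 2 replaces the poloidal-toroidal decomposition by one ordinary differential equation for two spherical moments. Section 3 proves the main tool, a vector-valued $L^p$ Poincaré inequality on the sphere that keeps the $L^2$ constant. Sections 4 and 5 prove Theorems 1.1 and 1.2.

Several ingredients are borrowed. The change of variables, the two test profiles and the symbol inequality (5.1) come from [2, 8]. Lemma 2.2 is a spherical form of the Maurey-Pisier estimate [11], and Lemma 3.2 uses Marcinkiewicz's splitting of a function by height. Combining convexity with total derivatives is a standard method for $L^p$ Hardy inequalities; see [6] and, in the plane, [3].

## 2. Vector calculus on $\mathbb R\times\mathbb S^{N-1}$

### 2.1. Radial-spherical variables

We give $\mathbb S=\mathbb S^{N-1}$ its uniform probability measure. The mean, scalar product and $L^s$ norm on $\mathbb S$ are denoted by $\mathbb E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_s$. On $\Sigma=\mathbb R\times\mathbb S$ we write $\|\cdot\|_{s,\Sigma}$, and a dot means $\partial_t$.

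For admissible $u$, define $v\in W^{1,p}(\Sigma)$ and $X$ by
$$u(e^t\sigma)=e^{-\lambda t}v(t,\sigma),\qquad X=\big(|\lambda v-\dot v|^2+|\nabla_\sigma v|^2\big)^{1/2}.$$
Up to the common factor $|\mathbb S^{N-1}|$, the two integrals in (1.1) are $\int_\Sigma X^p$ and $\int_\Sigma|v|^p$. With $v_R=\sigma\cdot v$ and $v_S=v-v_R\sigma$, the condition $\operatorname{div}u=0$ becomes
$$(\partial_t+n-\lambda)v_R+\nabla_\sigma\cdot v_S=0.\tag{2.1}$$
Averaging shows that $\mathbb Ev_R$ is a multiple of $e^{(\lambda-n)t}$. Since it belongs to $L^p(\mathbb R)$,
$$\mathbb Ev_R=0.\tag{2.2}$$

### 2.2. Two spherical moments

For $f:\mathbb S\to\mathbb R^N$, let $f=\sum_{\nu\ge0} f_\nu$ be its componentwise expansion in spherical harmonics. The eigenvalues of $-\triangle_\sigma$ are $\alpha_\nu=\nu(\nu+N-2)$, so $\alpha_1=n$ and $\alpha_2=2N$. Put
$$\Phi(\sigma)=\frac{N\sigma\otimes\sigma-I}{\sqrt n},\qquad m[f]=\mathbb Ef,\qquad b[f]=\mathbb E(\Phi f).$$
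The map $\xi\mapsto\Phi\xi$ is an isometry of $\mathbb R^N$ into the harmonics of degree two. Hence
$$f=m[f]+\Phi\, b[f]+f^\perp$$
is an orthogonal decomposition, which defines $f^\perp$.

Since $\|\sigma\cdot\xi\|_s\le C_s|\xi|/\sqrt N$, we have $\|\xi_0+\Phi\xi\|_s^2\le C_s(|\xi_0|^2+|\xi|^2)$ for all $s<\infty$. Duality gives
$$|m[f]|^2+|b[f]|^2\le C_s\|f\|_s^2\qquad(1<s\le2).\tag{2.3}$$
By Hölder's inequality between $L^2$ and $L^4$, one may take $C_s=1+C(2-s)$ when $\frac43\le s\le2$.

We set $k=N-\lambda$ and record the identities
$$Q:=\lambda^2+nk^2=N\big((\lambda-n)^2+n\big)\ge Nn,\qquad \Gamma^{\rm pol}Q=2N\lambda^2.\tag{2.4}$$

**Lemma 2.1.** *Let $v$ satisfy (2.1). Put $m=m[v]$, $b=b[v]$, $z=m+\sqrt n\,b$ and $y=\lambda m-\sqrt n\,kb$. Then*
$$\dot z=y,\qquad Nm=y+kz,\qquad N\sqrt n\,b=\lambda z-y.$$

*Proof.* The last two identities are algebraic. We have $z=N\,\mathbb E(v_R\sigma)$, and integration by parts gives $\mathbb E(\sigma\,\nabla_\sigma\cdot v_S)=-\mathbb Ev_S=z/N-m$. Multiplying (2.1) by $N\sigma$ and averaging therefore yields $\dot z=Nm-kz=y$. ∎

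### 2.3. The Green operator

Define $Tg=\sqrt n\,\nabla_\sigma(-\triangle_\sigma)^{-1}(g-m[g])$. Then
$$\langle Tg,\nabla_\sigma f\rangle=\sqrt n\,\langle g,f-m[f]\rangle,\qquad \|Tg\|_2^2=\sum_{\nu\ge1}\frac n{\alpha_\nu}\|g_\nu\|_2^2 .\tag{2.5}$$
For a matrix $A$ we have
$$|T(A\sigma)|^2=\frac{|A|^2-|A\sigma|^2}{n},\qquad \|A\sigma\|_2^2=\frac{|A|^2}{N}.\tag{2.6}$$
It follows that
$$\|Tg_1\|_\infty\le\sqrt{3/2}\,\|g\|_2,\qquad \|T(g-g_1)\|_2^2\le\tfrac12\|g\|_2^2 .\tag{2.7}$$

**Lemma 2.2.** *For $2\le s\le\infty$, $\|Tg\|_s\le\frac\pi2\|g\|_s$.*

*Proof.* Let $\omega(\theta)$ be the probability density on $[0,\pi]$ proportional to $\sin^{n-1}\theta$, and put $\kappa(\theta)=\int_\theta^\pi\omega$. Then $\int_0^\pi\kappa=\pi/2$. As a function of the distance $\theta$, the Green function of $-\triangle_\sigma$ has derivative $-\kappa/\omega$. Hence
$$Tg(\sigma)=\int_0^\pi\kappa(\theta)\,\mathbb E_e\big[g(\sigma\cos\theta+e\sin\theta)\otimes\sqrt n\,e\big]\,d\theta,$$
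where $\mathbb E_e$ is the mean over unit vectors $e\perp\sigma$. The $n$ coordinates of $\sqrt n\,e$ in $\sigma^\perp$ are orthonormal functions of $e$. By Bessel's inequality, the mean above has norm at most $(\mathbb E_e|g(\sigma\cos\theta+e\sin\theta)|^2)^{1/2}$. By Jensen's inequality, this function of $\sigma$ has $L^s$ norm at most $\|g\|_s$. ∎

### 2.4. Test fields

**Lemma 2.3.** *Let either $V=A\sigma$ with $A\ne0$ skew-symmetric, or $V=(n-\lambda)e_1+\lambda\sigma_1\sigma$. Then*
$$H_{N,\gamma,p}^{2/p}\le\lambda^2+\begin{cases}\mathbb E\big(|V|^{p-2}|\nabla_\sigma V|^2\big)\big/\,\mathbb E|V|^p&(p\le2),\\[2pt] \|\nabla_\sigma V\|_p^2\big/\|V\|_p^2&(p\ge2).\end{cases}$$

*Proof.* Fix $0\ne\zeta\in C_c^\infty(\mathbb R)$ and let $\varphi(t)=\zeta(t/j)$. Take $v=\varphi V$ in the first case, and $v=\varphi V+\dot\varphi\,(e_1-\sigma_1\sigma)$ in the second. Both satisfy (2.1), the latter because $\nabla_\sigma\cdot(e_1-\sigma_1\sigma)=-n\sigma_1$. Letting $j\to\infty$ gives
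$$H_{N,\gamma,p}\le\frac{\mathbb E(\lambda^2|V|^2+|\nabla_\sigma V|^2)^{p/2}}{\mathbb E|V|^p}.$$
For $p\le2$, apply Jensen's inequality with the probability density $|V|^p/\mathbb E|V|^p$. For $p\ge2$, apply the triangle inequality in $L^{p/2}$. ∎

## 3. An $L^p$ Poincaré inequality on the sphere

In Sections 3 and 4 we assume $p\le2$, unless stated otherwise, and put
$$q=\frac p{p-1},\qquad \varepsilon=q-2 .$$
We take $\varepsilon$ smaller than a suitable absolute constant, which is at most $1/10$. Note that $2-p\le\varepsilon\le2(2-p)$.

**Proposition 3.1.** *Let $f:\mathbb S\to\mathbb R^N$ be smooth with $\|f\|_p=1$. Put $m=m[f]$, $b=b[f]$, $g=|f|^{p-2}f$ and*
$$\mathcal O(f)=\big\||g|-1\big\|_2^2+\|g-g_1\|_2^2 .$$
*Then*
$$\frac2p\Big(n^{1-p/2}\|\nabla_\sigma f\|_p^p-n\Big)\ge-n|m|^2+(N+1)|b|^2-C\varepsilon N\big(|m|^2+|b|^2\big)+c\,\varepsilon n\,\mathcal O(f).$$

In particular, maps with mean zero satisfy $\|\nabla_\sigma f\|_p\ge\sqrt n\,\|f\|_p$, with equality for $f(\sigma)=\sigma$.

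### 3.1. Comparison of $L^q$ and $L^2$ norms

We measure the difference between the two norms by
$$\Psi(r)=r^q-\frac q2r^2+\frac\varepsilon2\qquad(r\ge0).$$
Put $x=r^2$. From $1+\frac\varepsilon2\log x\le x^{\varepsilon/2}\le1+\frac\varepsilon2(x-1)$ we get
$$\frac\varepsilon2(r-1)^2\le\frac\varepsilon2(x\log x-x+1)\le\Psi(r)\le\frac\varepsilon2(r^2-1)^2 .\tag{3.1}$$
For $r\le1$, the middle bound also gives $\Psi(r)\ge\frac\varepsilon4(1-r^2)^2$.

For $\ell\in\{1,4\}$, split $\Psi=\Psi_\ell+\Psi^\ell$, where
$$\Psi^\ell(r)=\frac12\int_\ell^\infty\Psi'''(s)(r-s)_+^2\,ds,\qquad \Psi'''(s)=q(q-1)\varepsilon s^{\varepsilon-1}.$$
Thus $\Psi_\ell$ equals $\Psi$ on $[0,\ell]$, and beyond $\ell$ it equals the second-order Taylor polynomial of $\Psi$ at $\ell$. In particular $\Psi_1(r)=\frac{q\varepsilon}2(r-1)^2$ for $r\ge1$.

We have $\Psi_4\ge\Psi_1\ge\frac\varepsilon2(r-1)^2$. Since $\Psi'(r)=qr(r^\varepsilon-1)$, we also have $|\Psi_\ell'(r)|\le C\varepsilon|r-1|$. These two facts imply
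$$\Psi_\ell(r')\le1.01\,\Psi_\ell(r)+C\varepsilon(r'-r)^2\qquad(r,r'\ge0).\tag{3.2}$$

**Lemma 3.2.** *Let $\|g\|_q=1$, let $\xi\in\mathbb R^N$ with $|\xi|\le4$, and put $Y=|T(g+\Phi\xi)|$. Then*
$$\mathbb E\Psi(Y)\le0.97\,\mathbb E\Psi(|g|)+C\varepsilon\big(\|g-g_1\|_2^2+|\xi|^2\big).$$

*Proof. Step 1: large values.* For $s\ge1$, write $g=g'+g''$ with $g'=g\min\{1,s/|g|\}$. Then $|g''|=(|g|-s)_+$ and $\|g''\|_2\le1$. By Lemma 2.2 and (2.7),
$$|Tg'|+|Tg''_1|\le\tfrac\pi2s+\sqrt{3/2}\le3s .$$
Therefore
$$(Y-4s)_+\le|T(g''-g''_1)|+(|T\Phi\xi|-s)_+\le|T(g''-g''_1)|+\frac{|T\Phi\xi|^2}{s}.$$
We square this, using $(a+a')^2\le\frac32a^2+3a'^2$, and take the mean. By (2.7) and $\|T\Phi\xi\|_4\le C|\xi|$,
$$\mathbb E(Y-4s)_+^2\le\tfrac34\,\mathbb E(|g|-s)_+^2+C|\xi|^4s^{-2}.$$
A change of variable gives $\Psi^4(Y)=\frac{4^\varepsilon}2\int_1^\infty\Psi'''(s)(Y-4s)_+^2\,ds$. Since $\frac34 4^\varepsilon\le0.96$, we obtain
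$$\mathbb E\Psi^4(Y)\le0.96\,\mathbb E\Psi^1(|g|)+C\varepsilon|\xi|^2 .\tag{3.3}$$

*Step 2: linear maps.* Write $g_1=aA\sigma$ with $|A|^2=N$ and $a=\|g_1\|_2\in[0,1]$. Put $r=|A\sigma|\le\sqrt N$ and $Y_0=|T(A\sigma)|$. By (2.6), $Y_0^2-1=(1-r^2)/n$. Hence $Y_0<4$, and (3.1) gives
$$\Psi_4(Y_0)\le\frac{\varepsilon}{2n^2}(r^2-1)^2 .$$
If $r\le1$, the right side is at most $\frac\varepsilon8(1-r^2)^2\le\frac12\Psi_1(r)$. If $1\le r\le\sqrt N$, it is at most
$$\frac{\varepsilon(r-1)^2}{2(\sqrt N-1)^2}\le\frac{\Psi_1(r)}{2(\sqrt3-1)^2}.$$
In both cases $\Psi_4(Y_0)\le0.94\,\Psi_1(r)$.

*Step 3: conclusion.* We have $\|Y-Y_0\|_2\le\|g-A\sigma\|_2+|\xi|$ and $\||g|-r\|_2\le\|g-A\sigma\|_2$. Step 2 and two applications of (3.2) give
$$\mathbb E\Psi_4(Y)\le0.96\,\mathbb E\Psi_1(|g|)+C\varepsilon\big(\|g-A\sigma\|_2^2+|\xi|^2\big).\tag{3.4}$$
Since $\mathbb E\Psi(|g|)=\frac q2(1-\|g\|_2^2)$ and $(1-a)^2\le1-a^2$,
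$$\|g-A\sigma\|_2^2=(1-a)^2+\|g-g_1\|_2^2\le\mathbb E\Psi(|g|)+2\|g-g_1\|_2^2 .$$
Now add (3.3) and (3.4), and take $\varepsilon$ small enough that $C\varepsilon\le0.01$. ∎

### 3.2. Proof of Proposition 3.1

We have $\|g\|_q=\langle g,f\rangle=1$. Choose $\xi=\frac{N+1}nb$, so that $|\xi|\le4$ by (2.3), and put $\Xi=T(g+\Phi\xi)$. By Young's inequality and (2.5),
$$\frac2p\Big\|\frac{\nabla_\sigma f}{\sqrt n}\Big\|_p^p\ge2\big(1-m[g]\cdot m+\xi\cdot b\big)-\frac2q\|\Xi\|_q^q .$$
By the definition of $\Psi$, this can be rewritten as
$$\frac2p\Big(\Big\|\frac{\nabla_\sigma f}{\sqrt n}\Big\|_p^p-1\Big)\ge B+\frac2q\big(\mathbb E\Psi(|g|)-\mathbb E\Psi(|\Xi|)\big),\tag{3.5}$$
where
$$B=-2m[g]\cdot m+2\xi\cdot b+\|g\|_2^2-\|\Xi\|_2^2 .$$
Let $h=g^\perp-g_1$, which contains only degrees $\nu\ge2$. By (2.5),
$$\|g\|_2^2-\|\Xi\|_2^2\ge|m[g]|^2+|b[g]|^2-\frac n{2N}|b[g]+\xi|^2+\frac12\|h\|_2^2 .$$
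Completing squares, we find $B\ge-|m|^2+\frac{N+1}n|b|^2+P$, where
$$P=|m[g]-m|^2+\frac{N+1}{2N}|b[g]-b|^2+\frac12\|h\|_2^2 .$$
Moreover,
$$\|g-g_1\|_2^2=|m[g]|^2+|b[g]|^2+\|h\|_2^2\le2(|m|^2+|b|^2)+4P .\tag{3.6}$$
By Lemma 3.2 and (3.1), the last term of (3.5) is at least
$$c\,\varepsilon\big\||g|-1\big\|_2^2-C\varepsilon\big(\|g-g_1\|_2^2+|b|^2\big).$$
By (3.6), for small $\varepsilon$ we have $P\ge(C+1)\varepsilon\big(\|g-g_1\|_2^2-2|m|^2-2|b|^2\big)$. Inserting these bounds in (3.5) and multiplying by $n$ proves the proposition. ∎

## 4. Proof of Theorem 1.1

Assume (1.3) and put $\mu=\lambda^2+n$. By (2.4), $Q<2N\lambda^2/n\le3\lambda^2$. Hence $nk^2\le2\lambda^2$ and $|N-\lambda|\le|\lambda|$. In summary,
$$Q\le3\lambda^2,\qquad nk^2\le2\lambda^2,\qquad \lambda\ge N/2.\tag{4.1}$$

### 4.1. Reduction to radial and spherical parts

Let $R(t)=\|v(t)\|_p$ and $d(t)=\|\dot v(t)\|_p$. Define
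$$\mathcal G(t)=\frac{2\lambda^2}p\Big(\Big\|v-\frac{\dot v}\lambda\Big\|_p^p-R^p\Big)+2\lambda\big\langle|v|^{p-2}v,\dot v\big\rangle,$$
$$\mathcal S(t)=\frac2p\Big(n^{1-p/2}\|\nabla_\sigma v\|_p^p-nR^p\Big).$$
By convexity, $\mathcal G\ge0$. The last term of $\mathcal G$ is a multiple of $(R^p)'$, so
$$G:=\int_{\mathbb R}\mathcal G\,dt=\frac2p\lambda^{2-p}\int_\Sigma\big(|\lambda v-\dot v|^p-\lambda^p|v|^p\big).\tag{4.2}$$
Concavity of $s\mapsto s^{p/2}$ gives $\mu^{1-p/2}X^p\ge\lambda^2|v-\dot v/\lambda|^p+n^{1-p/2}|\nabla_\sigma v|^p$. Therefore
$$D:=\frac2p\mu^{1-p/2}\int_\Sigma\big(X^p-\mu^{p/2}|v|^p\big)\ \ge\ G+\int_{\mathbb R}\mathcal S\,dt .\tag{4.3}$$
Since $\mathcal S=0$ where $R=0$, all integrals in $t$ below that involve $W:=R^{p-2}$ or $v/R$ are taken over $\{R>0\}$.

### 4.2. Evaluation of the radial part

**Lemma 4.1.** *If $R>0$ and $0\le s\le L\lambda R$, then $\mathcal G\ge W\big(2sd-(1+C_L\varepsilon)s^2\big)$.*

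*Proof.* By homogeneity we may assume $R=1$. Put $g=|v|^{p-2}v$, and choose $\eta$ with $\|\eta\|_q=s/\lambda$ and $\langle\eta,\dot v\rangle=-sd/\lambda$. Taylor's formula and Hölder's inequality give
$$\frac1q\|g+\eta\|_q^q\le\frac1q+\langle v,\eta\rangle+\frac{q-1}2(1+L)^\varepsilon\frac{s^2}{\lambda^2}.$$
Insert this into Young's inequality
$$\frac1p\Big\|v-\frac{\dot v}\lambda\Big\|_p^p\ge\Big\langle g+\eta,\,v-\frac{\dot v}\lambda\Big\rangle-\frac1q\|g+\eta\|_q^q$$
and multiply by $2\lambda^2$. ∎

Let $m,b,y,z$ be as in Lemma 2.1. Apply (2.3) to $v$ and to $\dot v$, and use (4.1). This gives
$$|z|\le C\sqrt NR,\quad|y|\le C\lambda R,\quad|\dot y|\le C\lambda d,\quad|y|=|\dot z|\le(1+C\varepsilon)\sqrt N\,d.\tag{4.4}$$
We also have $|\dot R|\le d$. Introduce the finite quantities
$$J_y=\frac1N\int W|y|^2dt,\qquad J_z=\frac{\lambda^2}{N^2}\int W|z|^2dt,\qquad J_d=\frac\lambda N\int W|z|\,d\;dt .$$
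Lemma 4.1 with $s=|y|/\sqrt N$, and then with $s=L\lambda|z|/N$, yields
$$J_y\le(1+C\varepsilon)G,\qquad 2LJ_d\le G+C_LJ_z .\tag{4.5}$$

The functions $Wy\cdot z$ and $W|z|^2$, extended by zero on $\{R=0\}$, are $O(R^p)$. They are locally Lipschitz, and their derivatives are $O(R^{p-1}d)$. Hence they belong to $W^{1,1}(\mathbb R)$, and their derivatives have integral zero. Using $\dot z=y$, we get
$$\int W|y|^2dt=-\int W\dot y\cdot z\,dt+(2-p)\int W\frac{\dot R}R\,y\cdot z\,dt,$$
$$2\int Wy\cdot z\,dt=(2-p)\int W\frac{\dot R}R|z|^2dt .$$
By (4.4), these identities imply
$$J_y\le CJ_d,\qquad\Big|\int Wy\cdot z\,dt\Big|\le C\varepsilon\frac{N^{3/2}}\lambda J_d .\tag{4.6}$$
Taking for $L$ a large absolute constant in (4.5), we conclude that
$$J_y+J_d\le\tfrac12G+C_0J_z\tag{4.7}$$
with an absolute constant $C_0\ge1$.

### 4.3. Evaluation of the spherical part and the correction term

By Lemma 2.1 and (2.4),
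$$N^2\big(-n|m|^2+(N+1)|b|^2\big)=\Big(\frac{N+1}n-n\Big)|y|^2+\frac{2N\beta}n\lambda^2|z|^2-2\Big(nk+\frac{N+1}n\lambda\Big)y\cdot z .$$
By (4.1), the coefficient of $y\cdot z$ has modulus at most $C\sqrt N\lambda$. Lemma 2.1 and (4.1) also give
$$N\big(|m|^2+|b|^2\big)\le C\Big(\frac{|y|^2}N+\frac{\lambda^2|z|^2}{N^2}\Big).$$
Apply Proposition 3.1 to $v(t)/R(t)$, multiply by $R^p$ and integrate. With (4.6), we obtain
$$\int\mathcal S\,dt\ge-J_y+2\beta J_z-C\varepsilon(J_y+J_z+J_d)+c\,\varepsilon n\int R^p\,\mathcal O(v/R)\,dt .\tag{4.8}$$

Put $\theta=\beta/C_0\in(0,1)$. A convex combination of the bounds for $J_y$ in (4.5) and (4.7) gives
$$J_y\le\big(1+C\varepsilon-\tfrac\theta2\big)G+\beta J_z .$$
We use this for the term $-J_y$ in (4.8), and (4.7) for the error terms. Then (4.3) becomes
$$D\ge\big(\tfrac\theta2-C\varepsilon\big)G+(\beta-C\varepsilon)J_z+c\,\varepsilon n\int R^p\,\mathcal O(v/R)\,dt .$$
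If $2-p\le\delta\beta$ and $\delta$ is a sufficiently small absolute constant, it follows that
$$D\ge c\beta G+c\,\varepsilon n\int R^p\,\mathcal O(v/R)\,dt .\tag{4.9}$$
By (4.1), $\lambda^2/\mu\ge\frac12$. Thus (4.2) and (4.9) give (1.4), after decreasing $\delta$ if necessary.

### 4.4. Optimality and non-attainability

If $N$ is even, take $A$ skew-symmetric and orthogonal. Then $V=A\sigma$ satisfies $|V|=1$ and $|\nabla_\sigma V|^2=n$, and Lemma 2.3 gives $H_{N,\gamma,p}\le\mu^{p/2}$.

If $N$ is odd, take such a matrix on $\mathbb R^{N-1}$ and extend it by zero. Then $|V|^2=1-\sigma_N^2$ and $|\nabla_\sigma V|^2=n-|V|^2$. A Beta integral gives
$$\frac{\mathbb E|V|^{p-2}}{\mathbb E|V|^p}=\frac{N+p-2}{N+p-3}.$$
Therefore, in all dimensions and for all $\gamma$,
$$H_{N,\gamma,p}^{2/p}\le\lambda^2+n+\frac{2-p}{N+p-3}\qquad(1<p\le2).\tag{4.10}$$
This identifies the best constant in case 1 and proves the upper bound in case 2.

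If a field attains the constant $\mu^{p/2}$, then $G=0$ by (4.9). Strict convexity forces $\dot v=0$, and then $v=0$ because $v\in L^p(\Sigma)$.

Now let $p>2$, with $\gamma$ arbitrary, and take $V=A\sigma$ with $A$ skew-symmetric of rank two. The quantity $|\nabla_\sigma V(\sigma)|^2/n$ is the mean of $|Ae|^2$ over unit vectors $e\perp\sigma$. Since $N\ge3$, this function of $e$ is nonconstant for almost every $\sigma$. Jensen's inequality is therefore strict, and it gives $\|\nabla_\sigma V\|_p^2<n\|V\|_p^2$. By Lemma 2.3,
$$H_{N,\gamma,p}^{2/p}<\lambda^2+n\qquad(p>2).\tag{4.11}$$

### 4.5. The parity of the dimension

Let $p<2$ be as in the theorem, and suppose that $H_{N,\gamma,p}=\mu^{p/2}$. We show that $N$ is even.

Apply (4.9) to a minimizing sequence $v_j$. There are points $t_j$ at which $R>0$ and
$$R^{-p}\mathcal G+\mathcal O(v_j/R)\to0 .$$
Normalize $v_j$ so that $R(t_j)=1$, and put $f_j=v_j(t_j)$. Lemma 4.1 with $s=\min\{d/2,\lambda\}$ shows that $\|\dot v_j(t_j)\|_p\to0$.

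Since $\mathcal O(f_j)\to0$, a subsequence of $|f_j|^{p-2}f_j$ converges in $L^2$ to a linear map $A\sigma$ with $|A\sigma|\equiv1$. Thus $A$ is orthogonal, and $f_j\to A\sigma$ in $L^1$. Passing to the limit in (2.1), in the sense of distributions on $\mathbb S$, and in (2.2), we get
$$\operatorname{tr}A=(\lambda+1)\,\sigma\cdot A\sigma,\qquad\operatorname{tr}A=0 .$$
Since $\lambda>0$, the matrix $A$ is skew-symmetric. A skew-symmetric orthogonal matrix exists only in even dimensions. This completes the proof of Theorem 1.1. ∎

## 5. Proof of Theorem 1.2

For the lower bound we may assume $\lambda\ne0$.

### 5.1. The symbol of the constraint

A hat denotes the Fourier transform in $t$. Lemma 2.1 says that $(\lambda-i\tau)\hat m=\sqrt n(k+i\tau)\hat b$. Equivalently, $(\hat m,\hat b)(\tau)\in\mathbf a(\tau)\otimes\mathbb C^N$, where we put
$$\mathbf a(\tau)=\big(\sqrt n(k+i\tau),\ \lambda-i\tau\big)\in\mathbb C^2,\qquad \mathbf c(\tau)=\big(i\tau\,\mathbf a(\tau),\ \sqrt{2N}(\lambda-i\tau)\big)\in\mathbb C^3 .$$
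We have $|\mathbf a|^2=Q+N\tau^2$. By (2.4) and the definition of $\Gamma$,
$$|\mathbf c|^2-\Gamma|\mathbf a|^2=N\tau^4+(Q+2N-N\Gamma)\tau^2+(2N\lambda^2-\Gamma Q)\ \ge\ 0 .\tag{5.1}$$

### 5.2. The lower bound for $p\le2$

We use the inequality of Ball, Carlen and Lieb [1],
$$\|f+h\|_{L^p}^2+\|f-h\|_{L^p}^2\ge2\|f\|_{L^p}^2+2(p-1)\|h\|_{L^p}^2\qquad(1<p\le2).$$
It holds for vector-valued functions, because Euclidean spaces embed isometrically in $L^p$. It implies that $s\mapsto\|f+sh\|_{L^p}^2-(p-1)s^2\|h\|_{L^p}^2$ is convex.

Take $f=(\lambda v,0)$ and $h=(-\dot v,\nabla_\sigma v)$. The derivative at $s=0$ vanishes, since $\int_\Sigma|v|^{p-2}v\cdot\dot v=0$. Hence
$$\|X\|_{p,\Sigma}^2\ge\lambda^2\|v\|_{p,\Sigma}^2+(p-1)\|(\dot v,\nabla_\sigma v)\|_{p,\Sigma}^2 .\tag{5.2}$$

We now construct a linear operator that recovers $v$ from $(\dot v,\nabla_\sigma v)$. Let
$$M(\tau)=\frac{\mathbf a(\tau)\,\mathbf c(\tau)^*}{|\mathbf c(\tau)|^2}.$$
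This $2\times3$ matrix has norm at most $\Gamma^{-1/2}$ by (5.1). Given a vector field $F_0$ and a matrix field $F$ on $\Sigma$, put $f=T^*F/\sqrt n$. Let $(m_*,b_*)$ be the result of applying the Fourier multiplier $M$ to $\big(m[F_0],\,b[F_0],\,\sqrt{2N}\,b[f]\big)$, and define
$$\mathcal A(F_0,F)=f^\perp+m_*+\Phi b_* .$$
If $(F_0,F)=(\dot v,\nabla_\sigma v)$, then $f=v-m$ by (2.5), and $(m_*,b_*)=(m,b)$ because $M\mathbf c=\mathbf a$. Thus $\mathcal A(\dot v,\nabla_\sigma v)=v$.

For general $F$, the field $\nabla_\sigma f$ is the orthogonal projection of $F$ onto gradients, and $m[f]=0$. Hence
$$n\|f^\perp\|_2^2+2N|b[f]|^2\le\|F\|_2^2 .$$
Since $\Gamma\le n$, Plancherel's theorem gives $\|\mathcal A\|_{L^2\to L^2}\le\Gamma^{-1/2}$.

Next let $1<s<2$. The entries of $M$ are rational functions of degree at most four, bounded by $\Gamma^{-1/2}$. Their real and imaginary parts have a bounded number of intervals of monotonicity, so their total variation is at most $C\Gamma^{-1/2}$.

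A function of bounded variation is a multiplier on $L^s(\mathbb R)$, with norm at most $C_s$ times the sum of its supremum and its variation [5, Chapter 3]. By the Marcinkiewicz-Zygmund theorem, the same holds for $\mathbb C^N$-valued functions, uniformly in $N$. By Lemma 2.2 and duality, $\|f\|_s\le\frac\pi{2\sqrt n}\|F\|_s$. Together with (2.3), these facts give $\|\mathcal A\|_{L^s\to L^s}\le C_s\Gamma^{-1/2}$.

The Riesz-Thorin theorem between $s=(1+p)/2$ and $2$ now yields
$$\|v\|_{p,\Sigma}\le C_s^{\,C(2-p)}\,\Gamma^{-1/2}\,\|(\dot v,\nabla_\sigma v)\|_{p,\Sigma}.$$
With (5.2), this is the required lower bound.

### 5.3. The lower bound for $p>2$

Put $w=|v|^{p/2-1}v$ and $\mathcal E[w]=\|(\dot w,\nabla_\sigma w)\|_{2,\Sigma}$. Jensen's inequality with the density $|v|^p/\int_\Sigma|v|^p$ gives
$$\frac{\|X\|_{p,\Sigma}^2}{\|v\|_{p,\Sigma}^2}\ge\lambda^2+\frac{\int_\Sigma|v|^{p-2}\big(|\dot v|^2+|\nabla_\sigma v|^2\big)}{\int_\Sigma|v|^p}\ge\lambda^2+\frac4{p^2}\,\frac{\mathcal E[w]^2}{\|w\|_{2,\Sigma}^2}.\tag{5.3}$$
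The field $w$ need not satisfy (2.1). We show that its moments nearly satisfy the equation of Lemma 2.1.

Let $\eta=1-2/p$, $\rho(t)=\|w(t)\|_2$ and $\tilde v=\rho^\eta v$. Where $\rho>0$, put $x=|w|/\rho$. Then
$$|\tilde v-w|=\rho\,|x^{1-\eta}-x|\le\eta\rho\,|x-1|(1+\sqrt x).$$
We have $\|x\|_2=1$ and
$$\rho^2\|x-1\|_2^2=2\rho(\rho-\mathbb E|w|)\le2\|w-m[w]\|_2^2\le\frac2n\|\nabla_\sigma w\|_2^2 .$$
Hölder's inequality therefore gives $\|\tilde v-w\|_{4/3}\le C\eta\|\nabla_\sigma w\|_2/\sqrt n$. By (2.3), the moments $\tilde m=m[\tilde v]$ and $\tilde b=b[\tilde v]$ satisfy
$$\big\|(\tilde m-m[w],\ \tilde b-b[w])\big\|_{L^2(\mathbb R)}\le\frac{C\eta}{\sqrt n}\,\mathcal E[w].\tag{5.4}$$

These moments are locally Lipschitz in $t$, and Lemma 2.1 gives
$$(\lambda-\partial_t)\tilde m-\sqrt n(k+\partial_t)\tilde b=h,\qquad h=-\eta\frac{\dot\rho}\rho\big(\tilde m+\sqrt n\,\tilde b\big),$$
with $h=0$ where $\rho=0$. Since $\|\tilde v\|_2\le\|\tilde v\|_p=\rho$ and $|\dot\rho|\le\|\dot w\|_2$, we have $|h|\le\eta\sqrt N\|\dot w\|_2$. The distance from the Fourier transform of $(\tilde m,\tilde b)$ to $\mathbf a(\tau)\otimes\mathbb C^N$ is
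$$|\hat h|/|\mathbf a|\le|\hat h|/\sqrt{Nn}.\tag{5.5}$$

Define $w_*$ by keeping $w^\perp$ unchanged and, for $\tau^2\le n$ only, replacing the Fourier transform of $(m[w],b[w])$ by its orthogonal projection onto $\mathbf a(\tau)\otimes\mathbb C^N$. By (5.4) and (5.5),
$$\|w-w_*\|_{2,\Sigma}\le\frac{C\eta}{\sqrt n}\,\mathcal E[w].$$
The difference $w-w_*$ contains only frequencies $\tau^2\le n$ and degrees $0$ and $2$. Hence
$$\mathcal E[w-w_*]\le\sqrt{3N}\,\|w-w_*\|_{2,\Sigma}.$$
Moreover, $\mathcal E[w_*]^2\ge\Gamma\|w_*\|_{2,\Sigma}^2$. For the projected part this is (5.1). For the frequencies $\tau^2>n$, and for $w^\perp$, it follows from $\Gamma\le n$. Therefore
$$\sqrt\Gamma\,\|w\|_{2,\Sigma}\le\mathcal E[w_*]+\sqrt n\,\|w-w_*\|_{2,\Sigma}\le(1+C\eta)\,\mathcal E[w].$$
With (5.3), this proves the lower bound.

### 5.4. The upper bound

By (4.10) and (4.11), the upper bound holds with $n$ in place of $\Gamma$. It remains to prove it with $\Gamma^{\rm pol}$ in place of $\Gamma$.

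For $V=(n-\lambda)e_1+\lambda\sigma_1\sigma$ we have
$$|V|^2=(n-\lambda)^2(1-\sigma_1^2)+n^2\sigma_1^2,\qquad|\nabla_\sigma V|^2=\lambda^2\big(1+(N-2)\sigma_1^2\big).$$
Thus $\|\nabla_\sigma V\|_2^2=\Gamma^{\rm pol}\|V\|_2^2$. If $\lambda=0$, then $\nabla_\sigma V=0$ and Lemma 2.3 gives $H_{N,\gamma,p}=0$.

Otherwise, put $U=|V|/\|V\|_2$ and $\phi=|\nabla_\sigma V|^2/\|\nabla_\sigma V\|_2^2$. Then $\mathbb EU^2=\mathbb E\phi=1$ and $\phi\le1+N\sigma_1^2$. The function $U^2$ is a convex combination of $\frac Nn(1-\sigma_1^2)$ and $N\sigma_1^2$. Consequently, uniformly in $N$ and $\lambda$,
$$\mathbb EU^4\le C,\qquad\|\phi\|_p\le C_p,\qquad\mathbb E(U^{-s}\phi)\le C_s\quad(0<s<1).$$

For $p\ge2$, the quotient in Lemma 2.3 is at most
$$\Gamma^{\rm pol}\|\phi\|_{p/2}\le\Gamma^{\rm pol}\|\phi\|_p^{(p-2)/(p-1)} .$$
For $p\le2$, take $s=\max\{2-p,\frac12\}$. By Hölder's inequality, the quotient is
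$$\Gamma^{\rm pol}\,\frac{\mathbb E(U^{p-2}\phi)}{\mathbb EU^p}\le\Gamma^{\rm pol}\big(\mathbb E(U^{-s}\phi)\big)^{(2-p)/s}\big(\mathbb EU^4\big)^{(2-p)/2}.$$
Both bounds are at most $(1+K_p|p-2|)\Gamma^{\rm pol}$. All constants in this section are locally bounded in $p\in(1,\infty)$, and Theorem 1.2 follows. ∎

## References

[1] K. Ball, E. A. Carlen and E. H. Lieb, *Sharp uniform convexity and smoothness inequalities for trace norms*, Invent. Math. 115 (1994), 463–482.

[2] O. Costin and V. Maz'ya, *Sharp Hardy-Leray inequality for axisymmetric divergence-free fields*, Calc. Var. Partial Differential Equations 32 (2008), 523–532.

[3] S. Das, *Critical resonance and the radial branch in Maz'ya's weighted Hessian–gradient inequality*, arXiv:2611.09009.

[4] A. X. Do, A. T. Duong, N. Lam, G. Lu and V. H. Nguyen, *Optimal stability hierarchies of the Heisenberg Uncertainty Principle for solenoidal fields and of the second order Caffarelli–Kohn–Nirenberg inequalities*, arXiv:2609.31579.

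[5] J. Duoandikoetxea, *Fourier Analysis*, Graduate Studies in Mathematics 29, Amer. Math. Soc., 2001.

[6] R. L. Frank and R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008), 3407–3430.

[7] N. Hamamoto, *Three-dimensional sharp Hardy-Leray inequality for solenoidal fields*, Nonlinear Anal. 191 (2020).

[8] N. Hamamoto, *Sharp Hardy-Leray inequality for solenoidal fields*, arXiv:2305.12177.

[9] N. Hamamoto, *Sharp Rellich-Leray inequality with any radial power weight for solenoidal fields*, Calc. Var. Partial Differential Equations 60 (2021).

[10] V. Maz'ya, *Seventy five (thousand) unsolved problems in analysis and partial differential equations*, Integral Equations Operator Theory 90 (2018).

[11] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in: Probability and Analysis, Lecture Notes in Math. 1206, Springer, 1986, 167–241.
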